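\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\om}{\omega}
\newcommand{\e}{\mathbf{e}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ST}{\mu_{\mathrm{ST}}}
\newcommand{\abs}[1]{\left|#1\right|}

\title[A quartic weight for Kloosterman sign changes]
{Kloosterman sign changes with $P_5$ moduli by a quartic divisor weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11N36}
\keywords{Kloosterman sums, sign changes, almost-prime moduli, large sieve, truncated divisor sums}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's theorem that $\Kl(1;q)$ has a prescribed sign
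for $\gg X/\log X$ square-free moduli $q\in(X,2X]$ with at most five prime
factors. We use the unsquared divisor weight of Hu, Liu and Zhang, with its
exponent raised from two to four. The main term then reduces to the volume of an
octahedron, and the error term to a telescoping series. No numerical
integration or preliminary sieve is needed, and the final comparison is
$1/12>1/15$.
\end{abstract}

\maketitle

\section{Introduction}

The normalized Kloosterman sum of modulus $q$ is the real number
\[
  \Kl(m;q)=\frac1{\sqrt q}\sum_{\substack{x\bmod q\\(x,q)=1}}
  \e\left(\frac{mx+\overline{x}}{q}\right),
  \qquad \e(z)=e^{2\pi iz}.
\]
Katz's horizontal Sato--Tate conjecture predicts that $\Kl(1;p)$ is positive for
half of the primes and negative for the other half. Infinitely many sign changes
are known only when the primes are replaced by the square-free integers with at
most $r$ prime factors, which we call $P_r$ moduli. Fouvry and Michel \cite{FM}
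showed that each sign is taken by $\gg X/\log X$ of the $P_{23}$ moduli in
$(X,2X]$. The number $23$ was reduced to $18$ by Sivak-Fischler \cite{SF}, to
$15$ by Matom\"aki \cite{Matomaki}, to $10$ and $7$ by Xi \cite{Xi1,Xi2}, to $6$
by Zhang and Zhong \cite{ZZ}, to $5$ by Xiao \cite{Xiao}, and to $4$ by Xiao and
Li \cite{XL}. All these papers use the Selberg sieve. Xiao's argument rests on
the estimates of \cite{ZZ}, and through them on bounds for trace functions over
primes and in bilinear forms, and on multiple integrals evaluated by computer.

The current record is $P_3$. It is due to Hu, Liu and Zhang \cite{HLZ} and to
Matom\"aki and Xi \cite{MX}, and is also claimed in a preprint of Liu
\cite{Liu}, which we know only from the accounts in \cite{LZ,MX}. These proofs
too end with a numerical comparison of sieve integrals; see
\cite[Section~1.2]{LZ}. Li and Zhong \cite{LZ} avoid such a comparison, but
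obtain $X^{1-o(1)}$ moduli of each sign rather than $\gg X/\log X$. Our aim is to
show that the $P_5$ theorem, with the full count, has a short proof in which
every constant is obtained in closed form.

\begin{theorem}[Main theorem, {\cite[Theorem~1.1]{Xiao}}]\label{thm:main}
There is a constant $c_0>0$ for which
\[
  \#\{X<n\le2X:\ \mu^2(n)=1,\ \om(n)\le5,\ \sigma\Kl(1;n)>0\}
  \ge c_0\frac X{\log X}
\]
whenever $\sigma\in\{+1,-1\}$ and $X$ is large enough. Hence $\Kl(1;q)$ has
infinitely many sign changes along the $P_5$ moduli.
\end{theorem}

We quote three results on Kloosterman sums: Weil's bound, the vertical
Sato--Tate law, and the level of distribution $1/2$ of Fouvry and Michel. All
three already underlie the $P_{23}$ theorem. The other tools are classical.

The closest earlier work is \cite{HLZ}, and the general plan is theirs. They use
the weight $\sum_{d\mid n}\mu(d)(1-\log d/\log D)_+^2$ without squaring it. They
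observe that it is nonnegative on $P_3$ moduli and that, for $D=\sqrt n$, it
vanishes when $\om(n)\ge4$ is even. They bound the main term by marginal
Sato--Tate laws, and the error term by second moments and a Fourier
representation of the weight. Divisor sums centred at $\sqrt n$ appear earlier in
\cite{DM}, second moments in \cite{XL}, and lower bounds from marginal
distributions in \cite{Michel,FM,Matomaki}.

We take the exponent $4$ instead of $2$. This gives up $P_3$ for $P_5$, and
simplifies the proof in three places.
\begin{itemize}
\item On products of four primes the weight is asymptotically proportional to
$\prod\log p$, which cancels the density of the primes. The main term is then a
volume. It comes from moduli whose prime factors are all below $\sqrt n$, so the
large sieve and the vertical Sato--Tate law give all the equidistribution that we
need.
\item The error term begins only at seven prime factors. It is small enough for
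one closed-form bound to serve for every value of $\om(n)$.
\item The Mellin kernel decays fast enough for small prime factors to be removed
directly. This replaces the preliminary Brun--Hooley sieve of \cite{HLZ}, and
leaves the level at $X^{1/2-o(1)}$.
\end{itemize}

Section~\ref{sec:inputs} lists the quoted results. Section~\ref{sec:weight}
treats the weight and does not involve Kloosterman sums. The main term $R_1$ and
the error term $R_2$ are estimated in Section~\ref{sec:R}, and compared in
Section~\ref{sec:sieve}.

\section{Notation and standard estimates}\label{sec:inputs}

Fix a smooth function $g\ge0$ with support in $[1,2]$ and integral $1$. The
letter $p$ denotes a prime, $x_+=\max(x,0)$, and $o(1)$ refers to $X\to\infty$.
For square-free $n$, the Chinese remainder theorem and Weil's bound give
\begin{equation}\label{eq:factor}
  \Kl(1;n)=\prod_{p\mid n}\Kl\bigl(\overline{n/p}^{\,2};p\bigr),
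  \qquad
  \bigl|\Kl\bigl(\overline{n/p}^{\,2};p\bigr)\bigr|\le2.
\end{equation}
The Sato--Tate measure $d\ST=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$ satisfies
\begin{equation}\label{eq:moments}
  \int x^2\,d\ST=1,\qquad \int\log\abs x\,d\ST=-\frac12.
\end{equation}
Indeed, with $x=2\cos\theta$ we have $d\ST=\pi^{-1}(1-\cos2\theta)\,d\theta$ on
$[0,\pi]$, while $x^2=2+2\cos2\theta$ and
$\log\abs x=\sum_{m\ge1}(-1)^{m-1}m^{-1}\cos2m\theta$.

\begin{proposition}[Level of distribution]\label{prop:level}
There is a constant $B>0$ such that, with $D=X^{1/2}(\log X)^{-B}$,
\[
  \sum_{d\le D}\biggl|\sum_{n\equiv0\bmod d}
  g\left(\frac nX\right)\mu^2(n)\Kl(1;n)\biggr|
  \ll\frac X{(\log X)^2}.
\]
\end{proposition}

\begin{proof}
See \cite[Lemma~9]{Xi1}. The estimate comes from \cite[Proposition~2.1]{FM}; for
the restriction to square-free moduli see also \cite[Corollaire~2.2]{SF}.
\end{proof}

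\begin{proposition}[Vertical Sato--Tate law]\label{prop:Katz}
For every continuous function $\phi$ on $[-2,2]$,
\[
  \lim_{p\to\infty}\frac1{p-1}\sum_{a=1}^{p-1}
  \phi\bigl(\Kl(\overline a^{\,2};p)\bigr)=\int\phi\,d\ST.
\]
\end{proposition}

\begin{proof}
This is the variant for square arguments, due to Michel \cite{Michel}, of Katz's
theorem \cite[Example~13.6]{Katz}. It is stated in \cite[Section~3.1]{Xi1}.
\end{proof}

We also use four classical facts. The first is the large sieve inequality
\cite[Theorem~7.11]{IK}:
\begin{equation}\label{eq:LS}
  \sum_{d\le Q}\sum_{\substack{u\bmod d\\(u,d)=1}}
  \biggl|\sum_{m\le M}b_m\e\left(\frac{um}d\right)\biggr|^2
  \le(M+Q^2)\sum_{m\le M}\abs{b_m}^2.
\end{equation}
Secondly, if $f$ is multiplicative, supported on square-free integers, and
$0\le f(p)\le4$, then \cite[Theorem~III.3.5]{Ten} gives, with an absolute implied
constant,
\begin{equation}\label{eq:mean}
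  \sum_{m\le Y}f(m)\ll\frac Y{\log Y}
  \exp\biggl(\sum_{p\le Y}\frac{f(p)}p\biggr)\qquad(Y\ge2).
\end{equation}
Thirdly, the pole of $\zeta$ and the usual logarithmic bound for $1/\zeta$
\cite[Section~3.6]{Tit} give
\begin{equation}\label{eq:zeta}
  \abs{\zeta(1+z)}^{-1}\ll\abs z\qquad(0<\Rea z\le1).
\end{equation}

The fourth is the prime number theorem for products of $r\ge2$ primes. To an
ordered tuple of distinct primes $p_1,\dots,p_r$ we attach
\[
  n=p_1\cdots p_r,\qquad
  \alpha_j=\frac{\log p_j}{\log n},\qquad
  k_j=\Kl\bigl(\overline{n/p_j}^{\,2};p_j\bigr).
\]
Write $\alpha_J=\sum_{j\in J}\alpha_j$ for $J\subseteq\{1,\dots,r\}$. The point
$\alpha$ lies in the open simplex
$\Delta_r=\{\alpha\in(0,1)^r:\sum\alpha_j=1\}$. For a function $\Phi$ of the
tuple, put
\[
  \E_r[\Phi]=\frac{\log X}{r!\,X}
  \sum_{\substack{p_1,\dots,p_r\\\text{distinct}}}g\left(\frac nX\right)\Phi,
  \qquad\text{and let}\qquad
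  d\nu_r=\frac{d\alpha_1\cdots d\alpha_{r-1}}{r!\,\alpha_1\cdots\alpha_r}.
\]
A \emph{test function} is a Riemann integrable function $h$ with compact support
in $\Delta_r$. For fixed $r$ and $h$, the prime number theorem and partial
summation give
\begin{equation}\label{eq:PNT}
  \E_r[h(\alpha)]=\int h\,d\nu_r+o(1),
\end{equation}
since the substitution $x_j=y^{\alpha_j}$ turns $\prod_jdx_j/\log x_j$ into
$r!\,d\nu_r\,dy/\log y$.

\section{The quartic weight and its mass beyond
\texorpdfstring{$P_5$}{P5}}\label{sec:weight}

With $D$ as in Proposition~\ref{prop:level}, define
\[
  W(n)=\sum_{d\mid n}\mu(d)\left(1-\frac{\log d}{\log D}\right)_+^4,
  \qquad
  w_r(\alpha)=\sum_{J\subseteq\{1,\dots,r\}}(-1)^{\abs J}(1-2\alpha_J)_+^4.
\]
For $X\le n\le2X$ we have $\log n/\log D=2+o(1)$. Hence, for fixed $r$ and
uniformly over square-free $n=p_1\cdots p_r$ in this range,
\begin{equation}\label{eq:W-w}
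  W(n)=w_r(\alpha)+o(1).
\end{equation}
We shall twice use the formula
\begin{equation}\label{eq:Perron}
  x_+^4=\frac{24}{2\pi i}\int_{\Rea s=1}e^{xs}\,\frac{ds}{s^5}.
\end{equation}

\begin{lemma}[Positivity and parity]\label{lem:parity}
If $n>1$ is square-free and $\om(n)\le5$, then $0\le W(n)\le32$. Moreover,
\[
  w_4(\alpha)=192\,\alpha_1\alpha_2\alpha_3\alpha_4,
  \qquad
  w_r(\alpha)=0\quad(r=6,8,10,\dots).
\]
\end{lemma}

\begin{proof}
Put $F(x)=x_+^4$ and $\nabla_yF(x)=F(x)-F(x-y)$. If $n=p_1\cdots p_r$ and
$y_j=\log p_j/\log D$, then $W(n)=\nabla_{y_1}\cdots\nabla_{y_r}F(1)$. For
$r\le5$ this equals
\[
  \int_0^{y_2}\!\!\cdots\!\int_0^{y_r}
  \nabla_{y_1}F^{(r-1)}(1-u_2-\dots-u_r)\,du_r\cdots du_2,
\]
which is nonnegative because $F^{(r-1)}$ is nondecreasing. The bound
$W(n)\le2^r$ is trivial.

Let $r$ be even. Replacing $J$ by its complement preserves $(-1)^{\abs J}$ and
changes the sign of $1-2\alpha_J$. As $x_+^4+(-x)_+^4=x^4$, it follows that
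\[
  2w_r(\alpha)=\sum_J(-1)^{\abs J}(1-2\alpha_J)^4.
\]
This is an $r$-fold difference of $x^4$ with steps $2\alpha_j$. It equals
$24\prod_j(2\alpha_j)$ if $r=4$, and $0$ if $r>4$.
\end{proof}

\begin{lemma}[The mass beyond $P_5$]\label{lem:tail}
We have
\[
  \sum_{r\ge6}\int_{\Delta_r}\abs{w_r}\,d\nu_r\le\frac1{30}.
\]
\end{lemma}

\begin{proof}
Call the integral $M_r$. By Lemma~\ref{lem:parity}, only odd $r\ge7$ contribute.
From \eqref{eq:Perron} and $\sum\alpha_j=1$,
\[
  w_r(\alpha)=\frac{24}{2\pi i}\int_{\Rea s=1}
  \prod_{j=1}^r\bigl(e^{\alpha_js}-e^{-\alpha_js}\bigr)\frac{ds}{s^5}.
\]
The integrand is entire, and moving the contour to $\Rea s=0$ gives
\[
  \abs{w_r(\alpha)}\le\frac{24}\pi\int_0^\infty
  \prod_{j=1}^r\abs{2\sin\alpha_j\xi}\,\frac{d\xi}{\xi^5}.
\]
Integrate against $\nu_r$ and put $u_j=\xi\alpha_j$, so that
$du=\xi^{r-1}d\xi\,d\alpha_1\cdots d\alpha_{r-1}$ and $\xi=\sum u_j$. The
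identity $\xi^{-4}=\frac16\int_0^\infty t^3e^{-t\xi}\,dt$ then separates the
variables:
\begin{equation}\label{eq:Mr}
  M_r\le\frac{24}{\pi\,r!}\int_{(0,\infty)^r}
  \prod_{j=1}^r\frac{2\abs{\sin u_j}}{u_j}\,\frac{du}{(\sum u_j)^4}
  =\frac4{\pi\,r!}\int_0^\infty t^3H(t)^r\,dt,
\end{equation}
where $H(t)=2\int_0^\infty e^{-tu}\abs{\sin u}\,du/u$.

The first two terms of the Taylor series give
\[
  \sinh^2\frac{\pi t}2\ge\frac{\pi^2}4t^2+\frac{\pi^4}{48}t^4\ge2t^2+t^4.
\]
Summing over the periods of $\abs{\sin u}$ and using $\coth^2=1+1/\sinh^2$, we
deduce that
\[
  -H'(t)=2\int_0^\infty e^{-tu}\abs{\sin u}\,du
  =\frac{2\coth(\pi t/2)}{1+t^2}\le\frac2{t\sqrt{t^2+2}}.
\]
Define $v>0$ by $t=\sqrt2/\sinh v$. The last expression is $-\sqrt2\,dv/dt$, and
both $H$ and $v$ tend to $0$ as $t\to\infty$. Thus $H(t)\le\sqrt2\,v$. Insert
this in \eqref{eq:Mr}, integrate by parts, and expand
$(\sinh v)^{-4}=\frac83\sum_{m\ge2}(m^3-m)e^{-2mv}$. The result is
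\[
  M_r\le\frac{4\cdot2^{r/2}}{\pi\,(r-1)!}\int_0^\infty\frac{v^{r-1}\,dv}{\sinh^4v}
  =\frac{32}{3\pi\,2^{r/2}}\sum_{m\ge2}\bigl(m^{3-r}-m^{1-r}\bigr).
\]
For $r\ge7$ the factor before the sum is at most $2\sqrt2/(3\pi)<1/3$. After this
replacement the sum over $r=7,9,\dots$ telescopes, and
\[
  \sum_{r\ge6}M_r\le\frac13\sum_{m\ge2}\frac1{m^4}
  =\frac13\left(\frac{\pi^4}{90}-1\right)<\frac1{30}.\qedhere
\]
\end{proof}

\begin{lemma}[Small prime factors]\label{lem:small}
For $0<\eta\le1/2$ and large $X$,
\[
  \sum_{p\le X^\eta}\ \sum_{\substack{n\le2X\\p\mid n}}
  \mu^2(n)2^{\om(n)}\abs{W(n)}\ll\eta\,\frac X{\log X},
\]
where the implied constant does not depend on $\eta$.
\end{lemma}

\begin{proof}
For $\Rea s=1$ put $z_p=p^{-s/\log D}$ and
$f_s(n)=\mu^2(n)\prod_{p\mid n}2\abs{1-z_p}$. By \eqref{eq:Perron},
\begin{equation}\label{eq:W-f}
  \mu^2(n)2^{\om(n)}\abs{W(n)}\ll\int_{\Rea s=1}f_s(n)\,\frac{\abs{ds}}{\abs s^5}.
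\end{equation}
Besides $f_s(p)\le4$, we have
\begin{equation}\label{eq:f-bounds}
  f_s(p)\le2\abs s\frac{\log p}{\log D},
  \qquad
  f_s(p)\le\sqrt2+\sqrt2\,(1-\Rea z_p).
\end{equation}
The second bound follows from $\abs{1-z_p}^2\le2(1-\Rea z_p)$ and
$2\sqrt x\le1+x$.

Let $y=D^{1/\abs s}$. Mertens' estimates and \eqref{eq:zeta} give
\begin{gather*}
  \sum_{y<p\le2X}\frac1p\le\log\abs s+O(1),\\
  \sum_{p\le2X}\frac{1-\Rea z_p}p
  =\log\frac{\log X}{\abs{\zeta(1+s/\log D)}}+O(1)\le\log\abs s+O(1).
\end{gather*}
Using the first bound of \eqref{eq:f-bounds} for $p\le y$ and the second for
$p>y$, we find that $\sum_{p\le2X}f_s(p)/p\le2\sqrt2\log\abs s+O(1)$. Hence, by
\eqref{eq:mean} and the first bound again,
\[
  \sum_{p\le X^\eta}f_s(p)\sum_{m\le2X/p}f_s(m)
  \ll\frac{X\abs s^{1+2\sqrt2}}{\log X}\sum_{p\le X^\eta}\frac{\log p}{p\log D}
  \ll\eta\,\frac{X\abs s^{1+2\sqrt2}}{\log X}.
\]
Since $1+2\sqrt2<4$, the lemma follows from \eqref{eq:W-f}.
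\end{proof}

\section{Equidistribution and the \texorpdfstring{$R_1$}{R1} and
\texorpdfstring{$R_2$}{R2} estimates}\label{sec:R}

The two sums to be compared are
\begin{align*}
  R_1(X)&=\sum_{\om(n)=4}g\left(\frac nX\right)\mu^2(n)\abs{\Kl(1;n)}W(n),\\
  R_2(X)&=\sum_{\om(n)\ge6}g\left(\frac nX\right)\mu^2(n)\abs{\Kl(1;n)}\abs{W(n)}.
\end{align*}
Both are estimated by the next lemma. It allows the factors $k_j$ belonging to a
divisor below $\sqrt n$ to be treated as independent Sato--Tate variables. This
use of the large sieve goes back to Michel \cite{Michel} and to Fouvry and Michel
\cite{FM03}.

\begin{lemma}[Equidistribution below the square root]\label{lem:equi}
Fix $r\ge2$, a set $J\subseteq\{1,\dots,r\}$, a continuous function $\phi$ on
$[-2,2]$, and a test function $h$ which vanishes wherever $\alpha_J>1/2$. Then
\[
  \E_r\Bigl[h(\alpha)\prod_{j\in J}\phi(k_j)\Bigr]
  =\left(\int\phi\,d\ST\right)^{\abs J}\int h\,d\nu_r+o(1).
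\]
\end{lemma}

\begin{proof}
By \eqref{eq:PNT}, we may replace $h$ by a test function close to it in
$L^1(\nu_r)$. So assume that $h$ is continuous and that, for some $\eta>0$, we
have $\min\alpha_j\ge\eta$ and $\alpha_J\le1/2-\eta$ on its support. Implied
constants in this proof may depend on $g,r,h,\eta,\phi$.

Let $c_p$ be the average in Proposition~\ref{prop:Katz}. Define
$\psi_p(m)=\phi(\Kl(\overline m^{\,2};p))-c_p$ for $p\nmid m$, and $\psi_p(m)=0$
for $p\mid m$. Then $\psi_p$ is bounded and has mean zero modulo $p$. For the
tuples being summed,
\[
  \phi(k_j)=\int\phi\,d\ST+\psi_{p_j}(n/p_j)+o(1).
\]
On multiplying out and using \eqref{eq:PNT}, it remains to show that
\begin{equation}\label{eq:goal}
  \E_r\Bigl[h(\alpha)\prod_{j\in I}\psi_{p_j}(n/p_j)\Bigr]=o(1)
  \qquad(\varnothing\ne I\subseteq J).
\end{equation}

Divide the range of each $p_j$ into intervals $(P,P+P/\log X]$, and keep the
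$O((\log X)^{2r})$ boxes which meet the support of $g(n/X)h(\alpha)$. The tuples
of primes in these boxes have $n\asymp X$ and $p_j\gg X^\eta$, so there are
$O(X/\log X)$ of them. On each box $g(n/X)h(\alpha)$ varies by $o(1)$, uniformly.
We may therefore replace it by a bounded constant on each box, at a total cost of
$o(1)$ in \eqref{eq:goal}.

Fix a box, and write $d=\prod_{j\in I}p_j$ and $m=n/d$. Then $d\asymp Q$ and
$m\asymp M=X/Q$, where $X^\eta\ll Q\ll X^{1/2-\eta}$. The sum over the box has
the form
\[
  T=\sum_{d\asymp Q}\sum_{m\asymp M}a_db_m\Psi_d(m),
  \qquad \Psi_d(m)=\prod_{p\mid d}\psi_p(md/p),
\]
with bounded coefficients $a_d,b_m$ supported on square-free integers. No
coprimality condition is needed, as $\Psi_d(m)=0$ when $(d,m)>1$. Since each
$\psi_p$ has mean zero, only reduced fractions occur in the Fourier expansion of
$\Psi_d$:
\[
  \Psi_d(m)=\sum_{\substack{u\bmod d\\(u,d)=1}}\gamma_{d,u}\,\e\left(\frac{um}d\right),
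  \qquad
  \sum_u\abs{\gamma_{d,u}}^2=\frac1d\sum_{m\bmod d}\abs{\Psi_d(m)}^2\ll1.
\]
Cauchy's inequality and \eqref{eq:LS} give
\[
  \abs T^2\ll Q(M+Q^2)M=\frac{X^2}Q+XQ^2\ll X^{2-\eta}.
\]
Summing over the boxes proves \eqref{eq:goal}.
\end{proof}

\begin{proposition}[Lower bound for $R_1$]\label{prop:R1}
We have
\[
  R_1(X)\ge\left(\frac1{12}+o(1)\right)\frac X{\log X}.
\]
\end{proposition}

\begin{proof}
Fix small $\eta,\delta>0$. Let $h=w_4$ where $\eta\le\alpha_j\le1/2$ for all $j$,
and $h=0$ elsewhere. By Lemma~\ref{lem:parity}, \eqref{eq:W-w} and
\eqref{eq:PNT},
\[
  \frac{\log X}XR_1(X)\ge\E_4\bigl[h(\alpha)\abs{k_1k_2k_3k_4}\bigr]+o(1).
\]
The tangent line inequality $e^x\ge e^{-2}(3+x)$ gives
\[
  \abs{k_1k_2k_3k_4}+O(\delta)=\prod_{j=1}^4(\abs{k_j}+\delta)
  \ge e^{-2}\Bigl(3+\sum_{j=1}^4\log(\abs{k_j}+\delta)\Bigr).
\]
Apply Lemma~\ref{lem:equi} to each term, with $J=\{j\}$ and
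$\phi(x)=\log(\abs x+\delta)$. By \eqref{eq:moments}, $\int\phi\,d\ST\ge-1/2$.
Letting $\delta\to0$, we obtain
\[
  \liminf_{X\to\infty}\frac{\log X}XR_1(X)\ge e^{-2}\int h\,d\nu_4.
\]
By Lemma~\ref{lem:parity}, $w_4\,d\nu_4=8\,d\alpha_1d\alpha_2d\alpha_3$. The
tetrahedron $\Delta_4$ has volume $1/6$. Removing its four corners
$\alpha_j>1/2$, each of volume $1/48$, leaves an octahedron of volume $1/12$.
Thus $\int h\,d\nu_4\to2/3$ as $\eta\to0$. Finally $\frac23e^{-2}>\frac1{12}$,
because $e^2<8$.
\end{proof}

\begin{proposition}[Upper bound for $R_2$]\label{prop:R2}
We have
\[
  R_2(X)\le\left(\frac1{15}+o(1)\right)\frac X{\log X}.
\]
\end{proposition}

\begin{proof}
Fix $0<\eta<1/6$. By \eqref{eq:factor} and Lemma~\ref{lem:small}, the moduli with
a prime factor below $n^\eta\le X^{2\eta}$ contribute $O(\eta X/\log X)$. The
others have at most $1/\eta$ prime factors. Let $h_r=\abs{w_r}$ where
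$\min\alpha_j\ge\eta$, and $h_r=0$ elsewhere. By \eqref{eq:W-w} and
\eqref{eq:PNT},
\begin{equation}\label{eq:R2}
  \frac{\log X}XR_2(X)
  \le\sum_{6\le r\le1/\eta}\E_r\bigl[h_r(\alpha)\abs{k_1\cdots k_r}\bigr]
  +O(\eta)+o(1).
\end{equation}
Split $\Delta_r$ into $r$ pieces according to the index $i$ for which
\[
  \alpha_1+\dots+\alpha_{i-1}\le\frac12<\alpha_1+\dots+\alpha_i.
\]
On the $i$th piece, both $J=\{j:j<i\}$ and $J=\{j:j>i\}$ satisfy
$\alpha_J\le1/2$. Weil's bound for the single factor $k_i$ gives
\[
  \abs{k_1\cdots k_r}\le2\prod_{j<i}\abs{k_j}\prod_{j>i}\abs{k_j}
  \le\prod_{j<i}k_j^2+\prod_{j>i}k_j^2.
\]
Apply Lemma~\ref{lem:equi} to each of the last two products, with $\phi(x)=x^2$
and with $h_r$ restricted to this piece. Using \eqref{eq:moments} and summing
over $i$, we get
\[
  \E_r\bigl[h_r(\alpha)\abs{k_1\cdots k_r}\bigr]\le2\int\abs{w_r}\,d\nu_r+o(1).
\]
By Lemma~\ref{lem:tail}, the right side of \eqref{eq:R2} is at most
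$1/15+O(\eta)+o(1)$. Now let $\eta\to0$.
\end{proof}

\section{Completing the sieve}\label{sec:sieve}

Given $\sigma\in\{+1,-1\}$, consider
\[
  \mathcal S^\sigma(X)=\sum_{\om(n)\le5}g\left(\frac nX\right)\mu^2(n)
  \bigl(\abs{\Kl(1;n)}+\sigma\Kl(1;n)\bigr)W(n).
\]
Since $W\ge0$ on $P_5$ moduli, the terms $\abs{\Kl(1;n)}$ contribute at least
$R_1(X)$. The coefficients of the divisor sum $W$ are bounded by $1$ and vanish
for $d>D$, so Proposition~\ref{prop:level} gives
\[
  \sum_ng\left(\frac nX\right)\mu^2(n)\Kl(1;n)W(n)\ll\frac X{(\log X)^2}.
\]
On removing the moduli with $\om(n)\ge6$, we see that the terms $\sigma\Kl(1;n)$
contribute at least $-R_2(X)+o(X/\log X)$ to $\mathcal S^\sigma(X)$.
Propositions~\ref{prop:R1} and~\ref{prop:R2} therefore yield
\[
  \mathcal S^\sigma(X)\ge\left(\frac1{12}-\frac1{15}+o(1)\right)\frac X{\log X}
  =\left(\frac1{60}+o(1)\right)\frac X{\log X}.
\]
A term of $\mathcal S^\sigma(X)$ vanishes unless $n$ is a $P_5$ modulus in
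$(X,2X]$ with $\sigma\Kl(1;n)>0$. By \eqref{eq:factor} and
Lemma~\ref{lem:parity}, no term exceeds $64\cdot32\max g$. There are thus
$\gg X/\log X$ such moduli, and Theorem~\ref{thm:main} follows. \qed

\begin{thebibliography}{99}

\bibitem{DM}
S.~Drappeau and J.~Maynard, \emph{Sign changes of Kloosterman sums and
exceptional characters}, Proc. Amer. Math. Soc. \textbf{147} (2019), 61--75.

\bibitem{FM03}
\'E.~Fouvry and Ph.~Michel, \emph{Sommes de modules de sommes d'exponentielles},
Pacific J. Math. \textbf{209} (2003), 261--288.

\bibitem{FM}
\'E.~Fouvry and Ph.~Michel, \emph{Sur le changement de signe des sommes de
Kloosterman}, Ann. of Math. (2) \textbf{165} (2007), 675--715.

\bibitem{HLZ}
G.~Hu, J.~Liu and Y.~Zhang, \emph{Signs of Kloosterman sums on squarefree moduli
with at most three prime factors}, arXiv:2612.24251.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
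Colloq. Publ., vol.~53, 2004.

\bibitem{Katz}
N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of
Math. Stud., vol.~116, Princeton Univ. Press, 1988.

\bibitem{LZ}
H.~Li and M.~Zhong, \emph{A weighted first moment of Kloosterman sums over
products of three distinct primes}, arXiv:2612.43500.

\bibitem{Liu}
Liu, \emph{Sign changes of Kloosterman sums on moduli with at most three prime
factors}, preprint, Hexagon:2611.00910v1 (2026).

\bibitem{Matomaki}
K.~Matom\"aki, \emph{A note on signs of Kloosterman sums}, Bull. Soc. Math.
France \textbf{139} (2011), 287--295.

\bibitem{MX}
K.~Matom\"aki and P.~Xi, \emph{Sign changes of Kloosterman sums},
arXiv:2612.24239.

\bibitem{Michel}
Ph.~Michel, \emph{Autour de la conjecture de Sato--Tate pour les sommes de
Kloosterman.~I}, Invent. Math. \textbf{121} (1995), 61--78.

\bibitem{SF}
J.~Sivak-Fischler, \emph{Crible asymptotique et sommes de Kloosterman}, Bull.
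Soc. Math. France \textbf{137} (2009), 1--62.

\bibitem{Ten}
G.~Tenenbaum, \emph{Introduction to analytic and probabilistic number theory},
3rd ed., Grad. Stud. Math., vol.~163, Amer. Math. Soc., 2015.

\bibitem{Tit}
E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford
Univ. Press, 1986.

\bibitem{Xi1}
P.~Xi, \emph{Sign changes of Kloosterman sums with almost prime moduli}, Monatsh.
Math. \textbf{177} (2015), 141--163.

\bibitem{Xi2}
P.~Xi, \emph{Sign changes of Kloosterman sums with almost prime moduli.~II}, Int.
Math. Res. Not. (2018), 1200--1227; corrigendum, ibid. (2022).

\bibitem{Xiao}
Y.~Xiao, \emph{Kloosterman sign changes with moduli having at most five prime
factors}, arXiv:2607.10862.

\bibitem{XL}
Y.~Xiao and H.~Li, \emph{Selberg sieve weights and sign changes of Kloosterman
sums.~II. Square-free moduli with at most four prime factors}, arXiv:2609.24255.

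\bibitem{ZZ}
T.~Zhang and M.~Zhong, \emph{Sign changes of Kloosterman sums with moduli having
at most six prime factors}, arXiv:2411.13170.

\end{thebibliography}

\end{document}
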